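\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathcal K}
\newcommand{\Eff}{\operatorname{Eff}}

\title{Effective cones of blowups of $\PP^1\times\PP^2$ and $\PP^1\times\PP^3$ by substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Grange, Postinghel and Prendergast-Smith determined the effective cones of the blowups of $\PP^1\times\PP^2$ and $\PP^1\times\PP^3$ in at most 6 general points, and proved that these varieties are log Fano. We give a short proof of these results. It yields both the generators and the defining inequalities of the cones, with no computer calculation and no induction on the number of points.
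\end{abstract}

The effective cone of a blowup of a product of projective spaces records how singular a hypersurface of given degrees can be at given points. When the factors have equal dimension, Cremona transformations generate a Weyl group acting on the Picard group. Mukai \cite{Mukai} and Castravet--Tevelev \cite{CT} used this action to decide when the cone is finitely generated and to find its generators.

For factors of different dimensions that theory does not apply. Grange--Postinghel--Prendergast-Smith \cite{GPP} treated the blowups of $\PP^1\times\PP^n$ in $s\le 6$ general points for $n=2,3$. They listed generators and inequalities for the effective cones, and showed that the threefolds are weak Fano and the fourfolds log Fano. Their \emph{cone method}, also developed in \cite{Grange} and applied to other products in \cite{PP}, adds one point at a time. It passes between inequalities and extremal rays at each stage using the program Normaliz. It also requires the effective cones of two del Pezzo surfaces, of $\PP^3$ blown up in 6 points, and of $\PP^3$ blown up in a line and 5 or 6 points. For $s\le n+1$ one can use a torus action instead, by work of Hausen--S\"u{\ss} \cite{HS} and Bolognesi--Massarenti--Poma \cite{BMP}, but we know of no other proof of the full result.

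In this paper we go directly to 6 points. A form of degree 1 on the factor $\PP^1$ defines a rational map $\PP^n\dashrightarrow\PP^1$, and substituting this map into the equation of a divisor gives a hypersurface in $\PP^n$ with controlled multiplicities (Section \ref{method}). For each $n$, two such substitutions give a few inequalities valid for every prime divisor outside the list of generators. These suffice to place the divisor in the cone spanned by the list, by an explicit formula. No other effective cone is used. The generators are obtained in Theorems \ref{gens2} and \ref{gens3}, and the same formula gives the defining inequalities in Theorems \ref{ineqs2} and \ref{ineqs3}. The cases $s<6$ follow by forgetting points.

Section \ref{fano} proves the weak Fano and log Fano statements. It uses divisors found in \cite{GPP}, but in the fourfold case a convexity argument replaces both the log resolution of the whole boundary and the ampleness lemma of that paper.

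\section{Preliminaries}\label{prelim}

The ground field is $\CC$, and $n$ is 2 or 3. Let $X_{1,n,s}$ be the blowup of $\PP^1\times\PP^n$ in general points $p_i=(t_i,q_i)$, $1\le i\le s$. We impose only finitely many open conditions on the points, and we impose them for every ordering, so the points may be relabelled freely. Our notation is as follows.
\begin{itemize}
\item $H_1,H_2$ are the pullbacks of the hyperplane classes of $\PP^1,\PP^n$, and $E_i$ is the exceptional divisor over $p_i$.
\item $(d_1,d_2;m_1,\dots,m_s)$ is the real class $D=d_1H_1+d_2H_2-\sum m_iE_i$. Exponents denote repeated entries, and omitted entries are zero.
\item Two classes have the same \emph{type} if they differ by a permutation of the $m_i$.
\item $\mu_k$ is the sum of the $k$ largest $m_i$, with $\mu_0=0$.
\item $[a,b]=ad_1+bd_2$, \ $d=d_1+d_2$, \ and $\nu_k=\mu_k-[1,n]$.
\end{itemize}
The sequence $(\mu_k)$ is \emph{concave}: $\mu_{i-1}+\mu_{j+1}\le\mu_i+\mu_j$ for $1\le i\le j<s$. An inequality such as $\mu_1+\mu_4\le[2,3]$ is equivalent to the linear inequality $2m_1+m_2+m_3+m_4\le 2d_1+3d_2$ together with all its permutations.

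\subsection*{Symmetric cones}

The first lemma is a form of the classical majorisation principle; compare \cite{Rado}.

\begin{lemma}\label{major}
Let $\KK$ be a closed convex cone of classes on $X_{1,n,6}$ which contains the $E_i$ and is invariant under permuting them. Suppose that $(d_1,d_2;m_1',\dots,m_6')\in\KK$. Then $\KK$ contains every class $(d_1,d_2;m_1,\dots,m_6)$ with $\mu_k\le m_1'+\dots+m_k'$ for all $k$.
\end{lemma}
\begin{proof}
Consider a linear form $[a,b]-\sum c_im_i$ which is nonnegative on $\KK$. Then $c_i\ge0$, since $E_i\in\KK$. Let $c_1^*\ge\dots\ge c_6^*$ be the $c_i$ in decreasing order, and put $c_7^*=0$. For a class as in the statement,
\[
\sum c_im_i\le\sum(c_k^*-c_{k+1}^*)\mu_k\le\sum c_i^*m_i'\le[a,b],
\]
the last step by invariance of $\KK$. So no linear form separates the class from $\KK$.
\end{proof}

\begin{lemma}\label{forget}
Let $s<6$. Deleting $m_{s+1},\dots,m_6$ from generators of $\Eff(X_{1,n,6})$ gives generators of $\Eff(X_{1,n,s})$. If the first cone is defined by inequalities $\sum_j\mu_{k_j}\le[a,b]$, then the second is defined by those in which all $k_j\le s$.
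\end{lemma}
\begin{proof}
Pushforward and pullback along $X_{1,n,6}\to X_{1,n,s}$ preserve effectivity, so the second cone is the image of the first. A linear inequality valid on the second cone is therefore a nonnegative combination of the linear inequalities $\sum c_im_i\le[a,b]$ defining the first. All $c_i$ are nonnegative, so only inequalities with $c_{s+1}=\dots=c_6=0$ can occur.
\end{proof}

\subsection*{Hypersurfaces in projective space}

\begin{lemma}\label{cremona}
Let $R$ be a nonzero form of degree $r$ on $\PP^n$, with multiplicities at least $r_1,r_2,\dots$ at general points.
\begin{enumerate}
\item[(a)] If $n=2$, then $3r\ge 2r_1+r_2+\dots+r_6$ and $5r\ge2(r_1+\dots+r_6)+r_7$.
\item[(b)] If $n=3$, then $3r\ge r_1+\dots+r_5$. If $R$ also has multiplicity at least $r_L$ along a general line $L$, then $7r\ge 2(r_1+\dots+r_6)+2r_L$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that the $r_i$ are the exact multiplicities. The standard Cremona transformation centred at a set $I$ of $n+1$ of the points lifts to an isomorphism in codimension 1 between blowups of $\PP^n$ in general points. It adds $(n-1)r-\sum_{i\in I}r_i$ to $r$ and to each $r_i$ with $i\in I$; see \cite{Mukai} or \cite[Section 2]{CT}. Composing such transformations gives the following degrees.
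\[
\begin{array}{c|l|l}
n&\text{successive centres}&\text{new degree}\\ \hline
2&123,\ 145&3r-2r_1-r_2-\dots-r_5\\
2&123,\ 456,\ 123&5r-2(r_1+\dots+r_6)\\
3&1234&3r-r_1-\dots-r_4\\
3&1234,\ 1256,\ 3456&7r-2(r_1+\dots+r_6)
\end{array}
\]
The first three inequalities say that the new degree is at least the multiplicity at an unused point.

The inverse of the last transformation has the same form, so it takes each of the 6 exceptional divisors to a quadric. A general line $L$ lies in the locus where the map of blowups is an isomorphism, and it meets these quadrics. Its image $L'\subset\PP^3$ thus passes through all 6 new points, and is not a plane curve. Hence the secant lines of $L'$ fill $\PP^3$. A general secant does not lie on the transformed surface and meets it in two points of multiplicity at least $r_L$. So the new degree is at least $2r_L$.
\end{proof}

\subsection*{Divisors of bidegree $(1,1)$}

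Let $u,v$ be coordinates on $\PP^1$, and let $w$ denote the coordinates on $\PP^n$. We write a form of bidegree $(1,e)$ as $g=ug_1(w)-vg_0(w)$.

\begin{lemma}\label{oneone}
The forms of bidegree $(1,1)$ vanishing at $p_1,\dots,p_{n+3}$ make up a vector space of dimension at least $n-1$. For a general such form $g$, the hypersurface $\{g=0\}$ is the blowup of $\PP^n$ in the codimension $2$ linear space $\Lambda=\{g_0=g_1=0\}$. Its proper transform on $X_{1,n,6}$ has class $(1,1;1^{n+3})$, and the configuration $(\Lambda,q_1,\dots,q_6)$ is general.
\end{lemma}
\begin{proof}
The dimension is at least $(2n+2)-(n+3)$. A nonzero form with $g_0,g_1$ dependent is a product, and vanishes at no more than $n+1$ of the points. So $g_0,g_1$ are independent, and $g=0$ is the usual equation of the blowup. Now consider all tuples $(g,p_1,\dots,p_6)$ with $g_0,g_1$ independent and $g(p_i)=0$ for $i\le n+3$. They form an irreducible variety, which dominates both the space of tuples $(p_1,\dots,p_6)$ and the space of tuples $(\Lambda,q_1,\dots,q_6)$. For $n=2$ its general member has $g(p_6)\ne0$. The remaining claims follow.
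\end{proof}

\section{The substitution method}\label{method}

Let $D=(d_1,d_2;m_1,\dots,m_6)$ be a prime divisor on $X_{1,n,6}$ other than the $E_i$. It is the proper transform of $\{f=0\}$, where $f(u,v;w)$ is an irreducible form of bidegree $(d_1,d_2)$ with multiplicity $m_i\ge0$ at $p_i$. Our main tool is the resultant of $f$ with a form which is linear in $u,v$.

\begin{lemma}\label{subst}
Let $g=ug_1-vg_0$ be a nonzero form of bidegree $(1,e)$ with multiplicity at least $k_i\ge0$ at $p_i$. Unless $d_1=1$ and $f$ divides $g$, the form
\[
R(w)=f\bigl(g_0(w),g_1(w);w\bigr)
\]
is nonzero. It has degree $ed_1+d_2$, multiplicity at least $m_i+(k_i-1)d_1$ at $q_i$, and multiplicity at least $d_1$ at every common zero of $g_0$ and $g_1$.
\end{lemma}
\begin{proof}
If $R=0$, then $g$ divides $f$ in $\CC(w)[u,v]$. By Gauss's lemma $d_1=1$ and $f$ divides $g$. The claims about the degree and the common zeros hold because $f$ is homogeneous of degree $d_1$ in $u,v$.

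Under $\mathrm{SL}_2$ the pair $(g_0,g_1)$ transforms like $(u,v)$, so we may assume $t_i=[1:0]$ without changing $R$. Write $f=\sum_j u^{d_1-j}v^jf_j(w)$. At $q_i$ the forms $g_0$, $g_1$, $f_j$ have multiplicities at least $k_i-1$, $k_i$, $m_i-j$. So each term $g_0^{d_1-j}g_1^jf_j$ of $R$ has multiplicity at least
\[
(d_1-j)(k_i-1)+jk_i+m_i-j=m_i+(k_i-1)d_1.\qedhere
\]
\end{proof}

We also need two elementary bounds, which occur as base locus inequalities in \cite{GPP}.

\begin{lemma}\label{easy}
We have $\mu_1\le d_2$ unless $D$ has type $(1,0;1)$, and $\mu_n\le[1,n-1]$ unless $D$ has type $(0,1;1^n)$.
\end{lemma}
\begin{proof}
If $m_i>d_2$, then $f$ vanishes on $\{t_i\}\times\PP^n$. For the second claim, take an affine coordinate $t$ on $\PP^1$ with all $t_i$ finite, and regard the $q_i$ as vectors. The curves
\[
t\mapsto\Bigl(t,\ \sum_{i=1}^n\frac{\lambda_iq_i}{t-t_i}\Bigr),\qquad\lambda_i\in\CC^*,
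\]
have degrees $1$ and $n-1$ against $H_1$ and $H_2$. They pass through $p_1,\dots,p_n$ and cover a dense subset of $\PP^1\times\langle q_1,\dots,q_n\rangle$. If $m_1+\dots+m_n>[1,n-1]$, then $f$ vanishes on all of them.
\end{proof}

\section{Blowups of $\PP^1\times\PP^2$}\label{dim3}

\subsection*{6 points}

Let $\KK_2$ be the cone spanned by all classes of the following six types.
\[
\begin{array}{c|l|l}
&\text{class}&\mu_1,\dots,\mu_6\\ \hline\hline
E&(0,0;-1)&0,0,0,0,0,-1\\
F&(1,0;1)&1,1,1,1,1,1\\
P&(0,1;1^2)&1,2,2,2,2,2\\
C&(0,2;1^5)&1,2,3,4,5,5\\
A&(1,1;1^5)&1,2,3,4,5,5\\
G&(1,4;3,2^5)&3,5,7,9,11,13
\end{array}
\]
These classes are effective. The classes $F$, $P$, $C$ come from a point of $\PP^1$, a line and a conic, and $A$ comes from Lemma \ref{oneone}. For $G$ we count conditions, as in \cite{GPP}, where the idea is traced to \cite{LM}. If $t_i=[1:0]$, then $ug_1-vg_0$ has multiplicity at least $k$ at $p_i$ when $g_1,g_0$ have multiplicities at least $k,k-1$ at $q_i$. These are $\binom{k+1}2+\binom k2=k^2$ conditions. So $G$ imposes $9+5\cdot4=29$ conditions on a space of dimension $30$.

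\begin{proposition}\label{tests2}
A prime divisor $D$ on $X_{1,2,6}$ which is of none of the six types satisfies
\begin{enumerate}
\item[(a)] $\mu_1\le d_2$ and $\mu_2\le d$;
\item[(b)] $\mu_5\le[1,3]$, \ $\mu_5+\mu_6\le[4,5]$ and $2\mu_6\le[6,5]$;
\item[(c)] $\mu_1+\mu_6\le3d$.
\end{enumerate}
\end{proposition}
Most of these inequalities appear in \cite[Section 3]{GPP}, where they are proved by finding curves which sweep out the fixed divisors.
\begin{proof}
Order the points so that $m_1\ge\dots\ge m_6$. Part (a) is Lemma \ref{easy}.

For (b), substitute the form of Lemma \ref{oneone}. By Lemma \ref{subst} we get a nonzero form of degree $d$ on $\PP^2$, with multiplicities at least $d_1,m_1,\dots,m_5,m_6-d_1$ at the 7 general points $\Lambda,q_1,\dots,q_6$. Lemma \ref{cremona}(a) gives
\[
3d\ge2d_1+\mu_5,\qquad 5d\ge2(d_1+\mu_5)+(m_6-d_1),\qquad 5d\ge2(\mu_6-d_1)+d_1,
\]
which are the three claims.

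For (c), substitute a form $g$ of bidegree $(1,4)$ with multiplicities at least $3,2^5$. If $R\ne0$, then Lemma \ref{cremona}(a) gives
\[
3(4d_1+d_2)\ge2(m_1+2d_1)+\sum_{i=2}^6(m_i+d_1),
\]
which is (c). Otherwise $d_1=1$ and $d\le5$. Suppose in this case that $m_1+\mu_6\ge3d+1$. By (b) we have $2\mu_6\le5d+1$, so $m_1\ge(d+1)/2$, and then $m_2\le(d-1)/2$ by (a). Therefore
\[
3d+1\le m_1+\mu_6\le2\mu_2+3m_2\le2d+\tfrac32(d-1).
\]
This forces $d=5$ and equality throughout. So $D$ has class $G$, which was excluded.
\end{proof}

\begin{lemma}\label{crit2}
A class $D$ lies in $\KK_2$ if there are real numbers $x,y$ such that
\begin{gather}
y\ge\max\{0,\ \nu_6-2d_1\},\qquad x\ge\max\{0,\ \nu_4,\ \tfrac12(\nu_5-y),\ \tfrac12\nu_6-y\},\tag{L2}\label{L2}\\
x\le d_1,\quad x+y\le d-\mu_1,\quad x+2y\le d_2,\quad x+2y\le-\nu_2,\quad y\le-\nu_3.\tag{U2}\label{U2}
\end{gather}
\end{lemma}
\begin{proof}
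Put $z=\min\{y/2,\,d_1-x\}$. The combination
\[
(d_1-x-z)F+(d_2-x-2y)P+(y-2z)C+xA+zG
\]
has nonnegative coefficients and bidegree $(d_1,d_2)$. With $\delta=[1,2]$, the partial sums of its multiplicities are
\[
d-x-y,\quad\delta-x-2y,\quad\delta-y,\quad\delta+x,\quad\delta+2x+y,\quad\delta+\min\{2x+2y,\,2d_1+y\}.
\]
By hypothesis these are at least $\mu_1,\dots,\mu_6$, so Lemma \ref{major} applies.
\end{proof}

\begin{theorem}\label{gens2}
The classes of types $E,F,P,C,A,G$ above generate $\Eff(X_{1,2,6})$.
\end{theorem}
\begin{proof}
It suffices to show that a divisor $D$ as in Proposition \ref{tests2} lies in $\KK_2$. We apply Lemma \ref{crit2} with
\[
y=\max\{0,\ \nu_6-2d_1\}=\max\{0,\ \mu_6-[3,2]\},\qquad x=\min\{d_1,\ d_2-2y\}.
\]
The last inequality of (b) gives $x\ge0$. From (a) and (c) we get $\mu_1\le d_2-y$ and $\nu_2\le-d_2$, and hence $\nu_3\le\nu_2+\mu_1\le-y$. This proves \eqref{U2}.

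If $x=d_1$, then \eqref{L2} holds because $\mu_4\le2\mu_2\le2d$ and $\nu_5\le\nu_6\le2d_1+y$.

If $x=d_2-2y$, then every $m_i$ is at most $x+y$, so $\nu_3\le-y$ gives $\nu_4\le x$ and $\nu_5\le2x+y$. It remains to check $\nu_6\le2x+2y$. For $y=0$ this follows from $\mu_6\le\mu_5+\mu_1\le[1,4]$. For $y>0$ it follows from $3\mu_6\le(\mu_5+\mu_6)+(\mu_1+\mu_6)\le[7,8]$.
\end{proof}

\subsection*{Defining inequalities}

\begin{theorem}\label{ineqs2}
A class lies in $\Eff(X_{1,2,6})$ if and only if it satisfies the following inequalities.
{\small
\[
\begin{array}{rl@{\qquad}rl@{\qquad}rl}
1.&0\le d_1&9.&\mu_4\le[2,2]&17.&\mu_1+\mu_4+\mu_6\le[5,5]\\
2.&0\le d_2&10.&\mu_1+\mu_4\le[2,3]&18.&2\mu_6\le[6,5]\\
3.&\mu_1\le[1,1]&11.&\mu_1+\mu_5\le[3,3]&19.&2\mu_1+\mu_5+\mu_6\le[6,6]\\
4.&\mu_2\le[1,2]&12.&2\mu_1+\mu_5\le[3,4]&20.&\mu_2+2\mu_6\le[7,6]\\
5.&\mu_3\le[1,2]&13.&2\mu_1+\mu_6\le[3,4]&21.&\mu_4+2\mu_6\le[7,7]\\
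6.&\mu_4\le[1,3]&14.&2\mu_2+\mu_6\le[3,6]&22.&3\mu_6\le[7,8]\\
7.&\mu_5\le[1,4]&15.&\mu_1+\mu_6\le[4,3]&23.&2\mu_2+3\mu_6\le[9,10]\\
8.&\mu_6\le[1,4]&16.&\mu_3+\mu_6\le[4,4]&24.&\mu_5+3\mu_6\le[10,10]
\end{array}
\]}
\end{theorem}
\begin{proof}
The inequalities define a convex cone, and the values of $\mu_k$ tabulated above show that it contains the generators. Conversely, given a class satisfying them, put $y=\max\{0,\nu_5-2d_1,\nu_6-2d_1\}$ and let $x$ be the least value allowed by \eqref{L2}. Then $x\le d_1$ by inequalities 1 and 9 and the choice of $y$, with $x=d_1$ if $y=\nu_5-2d_1$. For each possible pair $(x,y)$, the table identifies the other four conditions of \eqref{U2} with inequalities from the list. A star means that the condition follows from that inequality by concavity.
\[
\begin{array}{cc|cccc}
y&x&x+y\le d-\mu_1&x+2y\le d_2&x+2y\le-\nu_2&y\le-\nu_3\\ \hline\hline
0&0&3&2&4&5\\
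0&\nu_4&10&6&5^*&5\\
0&\nu_5/2&12&7&5^*&5\\
0&\nu_6/2&13&8&14&5\\ \hline
\nu_6-2d_1&0&15&18&20&16\\
\nu_6-2d_1&\nu_4&17&21&16^*&16\\
\nu_6-2d_1&(\nu_5-y)/2&19&24&16^*&16\\
\nu_6-2d_1&\nu_6/2-y&13&22&23&16\\ \hline
\nu_5-2d_1&d_1&11&9^*&9^*&9^*
\end{array}
\]
For example, the first starred condition is $\mu_2+\mu_4\le[2,4]$, and $\mu_2+\mu_4\le2\mu_3$. Lemma \ref{crit2} completes the proof.
\end{proof}

\subsection*{Fewer points}

\begin{corollary}\label{fewer2}
For $1\le s\le5$, the cone $\Eff(X_{1,2,s})$ is defined by those inequalities of Theorem \ref{ineqs2} which involve no $\mu_k$ with $k>s$. It is generated by the following types.
\[
\begin{array}{c|c|c|c}
s=5&s=4&s=2,3&s=1\\ \hline
E,F,P,C,A&E,F,P,(1,1;1^4)&E,F,P&E,F,(0,1;1)
\end{array}
\]
\end{corollary}
\begin{proof}
Apply Lemma \ref{forget} and discard redundant generators. Up to adding classes $E_i$ to other generators, these are $(1,4;3,2^4)=A+C+(0,1;1)$ and the classes $(0,2;1^4)$ and $(1,1;1^3)$, which are sums of classes of types $F$ and $P$.
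\end{proof}

\begin{remark}\upshape
These lists agree with the tables in the arXiv version of \cite{GPP}, apart from two misprints there. The generator $H_2-E_1$ is omitted for $s=1$. Inequality 17 is printed with coefficients $3,2,2,2,2,1$ for the $m_i$ instead of $3,2,2,2,1,1$, and in that form it fails on $C$.
\end{remark}

\section{Blowups of $\PP^1\times\PP^3$}\label{dim4}

\subsection*{6 points}

We reuse the same letters for the analogous classes, and let $\KK_3$ be the cone spanned by all classes of these types.
\[
\begin{array}{c|l|l}
&\text{class}&\mu_1,\dots,\mu_6\\ \hline\hline
E&(0,0;-1)&0,0,0,0,0,-1\\
F&(1,0;1)&1,1,1,1,1,1\\
P&(0,1;1^3)&1,2,3,3,3,3\\
C&(0,2;2,1^5)&2,3,4,5,6,7\\
A&(1,1;1^6)&1,2,3,4,5,6\\
G&(1,4;3^5)&3,6,9,12,15,15
\end{array}
\]
The first five are effective as before, with $C$ coming from the quadric cone with vertex $q_1$ through $q_2,\dots,q_6$. For $G$ we use a determinant of the kind that occurs in rational interpolation and in \cite[Theorem 1.1]{CT}.

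\begin{lemma}\label{det}
There is a nonzero form $g$ of bidegree $(1,4)$ with multiplicity at least $3$ at $p_1,\dots,p_5$ and with $g(p_6)\ne0$.
\end{lemma}
\begin{proof}
Identify $\PP^3$ with the space of lines in $\CC^5/\CC(1,\dots,1)$ so that $q_1,\dots,q_5$ correspond to the basis vectors. Forms on $\PP^3$ are then the forms in $w_1,\dots,w_5$ invariant under the translations $w_i\mapsto w_i+c$. Write the points of $\PP^1$ as $[1:t_i]$, and put
\[
g=\det\begin{pmatrix}
1&w_1&w_1^2&t_1&t_1w_1&t_1w_1^2\\
\vdots&\vdots&\vdots&\vdots&\vdots&\vdots\\
1&w_5&w_5^2&t_5&t_5w_5&t_5w_5^2\\
0&0&u&0&0&v
\end{pmatrix}.
\]
This has bidegree $(1,4)$, and it is invariant because translations act by unipotent column operations. For $(t_1,\dots,t_5)=(0,0,0,1,1)$ the matrix is block triangular with nonsingular diagonal blocks, so $g\ne0$ for general $t_i$. As $g$ does not depend on $p_6$, we have $g(p_6)\ne0$ for general $p_6$.

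By symmetry it is enough to find the multiplicity at $p_1$. Set $w_5=0$, so that $w_1,\dots,w_4$ are coordinates with $q_1=[1:0:0:0]$. Then $g=h_0+w_1h_1+w_1^2h_2$, where $h_j$ has degree $4-j$ in $w_2,w_3,w_4$. The coefficient $h_2$ is the determinant with first row $(0,0,1,0,0,t_1)$, so it is divisible by $v-t_1u$. All three terms therefore have multiplicity at least 3 at $p_1$.
\end{proof}

\begin{proposition}\label{tests3}
A prime divisor $D$ on $X_{1,3,6}$ which is of none of the six types satisfies
\begin{enumerate}
\item[(a)] $\mu_1\le d_2$ and $\mu_3\le[1,2]$;
\item[(b)] $2\mu_6\le[5,7]$;
\item[(c)] $\mu_5\le[2,3]$.
\end{enumerate}
\end{proposition}
\begin{proof}
Order the points so that $m_1\ge\dots\ge m_6$. Part (a) is Lemma \ref{easy}. Substituting the form of Lemma \ref{oneone} gives a nonzero form of degree $d$ with multiplicities at least $m_i$ at $q_i$ and $d_1$ along the general line $\Lambda$. So $7d\ge2\mu_6+2d_1$ by Lemma \ref{cremona}(b), which is (b).

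Now substitute the form $g$ of Lemma \ref{det}. If $R\ne0$, then Lemma \ref{cremona}(b) gives $3(4d_1+d_2)\ge\mu_5+10d_1$, which is (c). Otherwise $f$ divides $g$, with $d_1=1$ and $d_2\le4$. If (c) fails in this case, then
\[
3+3d_2\le\mu_5\le\tfrac53\mu_3\le\tfrac53(1+2d_2).
\]
This forces $d_2=4$ and $m_1=\dots=m_5=3$. Since $g(p_6)\ne0$, the class of $D$ is $G$, which was excluded.
\end{proof}

\begin{lemma}\label{crit3}
A class $D$ lies in $\KK_3$ if there are real numbers $x,y$ such that
\begin{gather}
x\ge\max\{0,\ \nu_5\},\qquad y\ge\max\{0,\ x-d_1,\ \nu_6-2x,\ \nu_6+x-3d_1\},\tag{L3}\label{L3}\\
\begin{gathered}
x\le2d_1,\qquad x\le d-\mu_1,\qquad x+2y\le d_2,\\
x+y\le[1,2]-\mu_2,\qquad x+2y\le-\nu_3,\qquad y\le-\nu_4.
\end{gathered}\tag{U3}\label{U3}
\end{gather}
\end{lemma}
\begin{proof}
Put $z=\max\{0,x-d_1\}$. The combination
\[
(d_1-x+z)F+(d_2-x-2y)P+(y-z)C+(x-2z)A+zG
\]
has nonnegative coefficients and bidegree $(d_1,d_2)$. With $\delta=[1,3]$, the partial sums of its multiplicities are
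\[
d-x,\quad[1,2]-x-y,\quad\delta-x-2y,\quad\delta-y,\quad\delta+x,\quad\delta+y+\min\{2x,\,3d_1-x\}.
\]
Again Lemma \ref{major} applies.
\end{proof}

\begin{theorem}\label{gens3}
The classes of types $E,F,P,C,A,G$ above generate $\Eff(X_{1,3,6})$.
\end{theorem}
\begin{proof}
Let $D$ be as in Proposition \ref{tests3}. If $d_2\le d_1$, then by (a)
\[
D=d_2A+(d_1-d_2)(F+E)+\sum(d_2-m_i)E_i\in\KK_3.
\]
Otherwise take $x=d_1$ and $y=\max\{0,\mu_6-3d\}$ in Lemma \ref{crit3}. Then \eqref{L3} holds by (c). By (a) and (b) we have $x\le d-\mu_1$ and $x+2y\le d_2\le-\nu_3$. The remaining conditions of \eqref{U3} are $\mu_2+y\le2d_2$ and $\mu_4+y\le[1,3]$. For $y=0$ they follow from (a). For $y>0$ they follow from
\[
\mu_2+\mu_6\le\mu_3+\mu_5\le[3,5],\qquad\mu_4+\mu_6\le2\mu_5\le[4,6].\qedhere
\]
\end{proof}

\subsection*{Defining inequalities}

\begin{theorem}\label{ineqs3}
A class lies in $\Eff(X_{1,3,6})$ if and only if it satisfies the following inequalities.
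{\small
\[
\begin{array}{rl@{\qquad}rl@{\qquad}rl}
1.&0\le d_1&8.&\mu_6\le[1,5]&15.&2\mu_2+\mu_6\le[3,7]\\
2.&0\le d_2&9.&\mu_1+\mu_5\le[2,4]&16.&2\mu_6\le[5,7]\\
3.&\mu_1\le[1,1]&10.&\mu_2+\mu_5\le[2,5]&17.&\mu_4+\mu_5+\mu_6\le[6,9]\\
4.&\mu_2\le[1,2]&11.&\mu_5\le[3,3]&18.&\mu_2+2\mu_5+\mu_6\le[7,11]\\
5.&\mu_3\le[1,3]&12.&\mu_2+\mu_6\le[3,5]&19.&3\mu_5+2\mu_6\le[11,16]\\
6.&\mu_4\le[1,3]&13.&\mu_4+\mu_5\le[3,6]&&\\
7.&\mu_5\le[1,4]&14.&\mu_1+\mu_2+\mu_6\le[3,6]&&
\end{array}
\]}
\end{theorem}
\begin{proof}
The generators satisfy the inequalities. Conversely, given a class satisfying them, put
\[
x=\max\bigl\{0,\ \nu_5,\ \min\{\nu_6/2,\ d-\mu_1,\ d_1\}\bigr\},
\]
and let $y$ be the least value allowed by \eqref{L3}. Then $x\le2d_1$ by inequalities 1 and 11, and $x\le d-\mu_1$ by inequalities 3 and 9.

Suppose that $\nu_5\le d_1$. Then $x\le d_1$, so $y=\max\{0,\nu_6-2x\}$. Either $y=0$ and $x=\max\{0,\nu_5,\nu_6/2\}$, or $y>0$ and $x=\min\{d-\mu_1,d_1\}$. This gives the first five rows below. If instead $\nu_5>d_1$, then $x=\nu_5$ and we are in one of the last two rows. The table is read as in Theorem \ref{ineqs2}, and a dagger marks a consequence of $\nu_5\le d_1$ and concavity.
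{\small
\[
\begin{array}{cc|cccc}
x&y&x+2y\le d_2&x+y\le[1,2]-\mu_2&x+2y\le-\nu_3&y\le-\nu_4\\ \hline\hline
0&0&2&4&5&6\\
\nu_5&0&7&10&6^*&6\\
\nu_6/2&0&8&15&6^*&6\\
d-\mu_1&\nu_6-2x&9^*&14&9^*&9^*\\
d_1&\nu_6-2x&16&12&\dagger&\dagger\\ \hline
\nu_5&x-d_1&9^*&9^*&9^*&13\\
\nu_5&\nu_6+x-3d_1&19&18&17^*&17
\end{array}
\]}
So \eqref{U3} holds, and Lemma \ref{crit3} completes the proof.
\end{proof}

\subsection*{Fewer points}

\begin{corollary}\label{fewer3}
For $1\le s\le5$, the cone $\Eff(X_{1,3,s})$ is defined by those inequalities of Theorem \ref{ineqs3} which involve no $\mu_k$ with $k>s$. It is generated by the following types.
\[
\begin{array}{c|c|c}
s=5&s=3,4&s=1,2\\ \hline
E,F,P,(1,1;1^5),G&E,F,P&E,F,(0,1;1^s)
\end{array}
\]
\end{corollary}
\begin{proof}
Apply Lemma \ref{forget}, and note that $(0,2;2,1^4)$, $(1,1;1^4)$ and $(1,4;3^4)$ are sums of classes of types $E$, $F$ and $P$.
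\end{proof}

\begin{remark}\upshape
All the listed generators span extremal rays. Put $\sigma_k=m_1+\dots+m_k$. Each linear form below is negative on the class heading its column and nonnegative on every other generator.
{\small
\[
\begin{array}{c|cccccc}
&E&F&P&C&A&G\\ \hline
n=2&m_1&d_2-m_1&[1,1]-\sigma_2&[3,2]-\sigma_5&[1,3]-\sigma_5&[3,3]-m_1-\sigma_6\\
n=3&m_1&d_2-m_1&[1,2]-\sigma_3&[3,4]-m_1-\sigma_6&[1,4]-\sigma_6&[2,3]-\sigma_5
\end{array}
\]}
For the additional generators $(1,1;1^4)$, $(1,1;1^5)$ and $(0,1;1^s)$ of Corollaries \ref{fewer2} and \ref{fewer3}, use $[1,2]-\sigma_4$, $[2,7]-2\sigma_5$ and $-d_2$ respectively.
\end{remark}

\section{Weak Fano and log Fano varieties}\label{fano}

A smooth projective variety $X$ is \emph{weak Fano} if $-K_X$ is nef and big. It is \emph{log Fano} if $-K_X-\Delta$ is ample for some effective $\QQ$-divisor $\Delta$ with $(X,\Delta)$ klt. We use the following standard facts.
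\begin{itemize}
\item A nef divisor is big exactly when its top self-intersection is positive \cite[Proposition 2.61]{KM}, and weak Fano varieties are log Fano \cite[Lemma 2.5]{AM}.
\item A reduced simple normal crossing divisor is log canonical, and discrepancies are affine functions of the boundary \cite[Section 2.3]{KM}. Hence an average of log canonical boundaries is log canonical. Also, if $X$ is smooth and $(X,B)$ is log canonical, then $(X,(1-\eta)B)$ is klt for $0<\eta\le1$.
\item A normal projective variety which is the image of a log Fano variety under a morphism is log Fano \cite[Section 5]{FG}.
\end{itemize}

\begin{theorem}\label{weak}
The threefold $X_{1,2,s}$ is weak Fano precisely when $s\le6$. In particular it is log Fano for these $s$.
\end{theorem}
\begin{proof}
We have $-K=(2,3;2^s)$ and $(-K)^3=54-8s$, so it suffices to prove that $-K$ is nef for $s\le6$. Passing to the proper transform under a point blowup cannot increase the anticanonical degree of a curve, so we may take $s=6$. As in \cite{GPP}, write
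\[
-K=(1,1;1^4,1,0)+(1,1;1^4,0,1)+(0,1;0^4,1,1).
\]
It is enough to check that $-K$ is nef on each of these three surfaces.

By Lemma \ref{oneone}, each of the first two is a blowup of $\PP^2$ in 6 general points. In the usual basis $-K$ restricts to $5h-2\sum e_i$, which is nef by Lemma \ref{cremona}(a). The third is a blowup of $\PP^1\times\PP^1$ in 2 general points. There $-K$ restricts to $2(h_1+h_2-e_5-e_6)+h_2$, a sum of basepoint-free classes.
\end{proof}

For the fourfold $X=X_{1,3,6}$, let $A,A'$ be two general divisors of class $(1,1;1^6)$. Let $Q_i\subset\PP^3$ be the quadric cone with vertex $q_i$ through the other five $q_j$, and let $C_i$ be the proper transform of $\PP^1\times Q_i$. These divisors are components of the boundary used in \cite{GPP}. We only need to look at one $C_i$ at a time.

\begin{lemma}\label{lc}
For each $i$, the pair $(X,A+A'+C_i)$ is log canonical.
\end{lemma}
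\begin{proof}
The divisor $C_i$ is singular only along the proper transform $\ell$ of $\PP^1\times\{q_i\}$, where it is locally the product of a line and a quadric cone. The images of $A$ and $A'$ meet $\PP^1\times\{q_i\}$ only at $p_i$, and transversally, so $A$ and $A'$ miss $\ell$. Near $\ell$, blowing up $\ell$ is therefore a log resolution, with discrepancy $2-2=0$.

We claim that $A+A'+C_i$ has simple normal crossings away from $\ell$. By Lemma \ref{oneone}, $A$ is the blowup of $\PP^3$ in a general line $\Lambda$ and the 6 points $q_j$. The divisor $C_i|_A$ is the proper transform of $Q_i$. It is smooth, because the vertex has been blown up and $\Lambda$ is transverse to $Q_i$. The same holds for $C_i|_{A'}$.

The divisor $A'|_A$ is the proper transform of the unique quadric through $\Lambda$ and the $q_j$. By generality it is the blowup of a smooth quadric in 6 general points, a del Pezzo surface $S$ of degree 2. Finally, $C_i|_S$ has class $-K_S-E_i|_S$. This class has anticanonical degree $1$ and self-intersection $-1$, so $C_i|_S$ is a $(-1)$-curve. Thus all the scheme-theoretic intersections are smooth of the expected dimension, which proves the claim.
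\end{proof}

\begin{theorem}\label{logfano}
The fourfold $X_{1,3,s}$ is log Fano for every $s\le6$.
\end{theorem}
\begin{proof}
Each of these varieties is an image of $X=X_{1,3,6}$, so it suffices to treat $X$. For rational $\epsilon\in(0,1)$, put
\[
B=(1-\epsilon)(A+A')+\frac16\sum_{i=1}^6C_i.
\]
This is at most the average of the six boundaries of Lemma \ref{lc}, so $(X,B)$ is log canonical. Since $-K_X\sim A+A'+C_i+E_i$ for each $i$, we have
\[
-K_X-B\equiv2\epsilon(H_1+H_2)-\Bigl(2\epsilon-\frac16\Bigr)\sum_{i=1}^6E_i.
\]
Take $\epsilon$ slightly larger than $1/12$. This class is then the pullback of an ample class minus a small positive multiple of the exceptional divisor, so it is ample. For small rational $\eta>0$ and $\Delta=(1-\eta)B$, the pair $(X,\Delta)$ is klt and $-K_X-\Delta$ is still ample.
\end{proof}

Log Fano varieties are Mori dream spaces \cite[Corollary 1.3.2]{BCHM}, so this recovers the Mori dream property of $X_{1,2,s}$ and $X_{1,3,s}$ for $s\le6$ as well.

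\end{document}
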